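# Optimal switchback designs for correlated errors and unrestricted carryover

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-treatment experiment run over time, frequent switching protects against serially correlated errors, while infrequent switching protects against carryover. We find the best compromise among all treatment sequences for estimating the total effect. The carryover may last any fixed number $m$ of periods and involve arbitrary interactions. The errors may be any mixture of white noise, positively correlated AR(1) processes and a random walk, which includes long memory. Apart from an end effect, it is optimal to alternate the treatments in runs of one length, or of two consecutive lengths, exceeding $m$. The lengths come from a unimodal problem in one variable. We also give an equivalence theorem and a closed-form solution for AR(1) errors.

## 1. Introduction

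Write $\Omega_{p,n}$ for the set of all ways of giving one of two treatments, coded $\pm1$, to each of $n$ subjects in each of $p$ periods. If subject $i$ receives $s_{ij}$ in period $j$, its response is taken to be

$$
Y_{ij}=\pi_j+\beta_i+\xi(s_{i,j-m},\dots,s_{ij})+\varepsilon_{ij},\tag{1}
$$

where $s_{ij}=0$ for $j\le0$. The terms $\pi_j$ and $\beta_i$ are period and subject effects, and $\xi$ is an arbitrary unknown function. We call its argument a *window*. The windows $(1,\dots,1)$ and $(-1,\dots,-1)$ are *pure*, and all others are *mixed*. The parameter of interest is the total effect

$$
\phi=\{\xi(1,\dots,1)-\xi(-1,\dots,-1)\}/2,
$$

which compares the treatments under sustained use. For $m=1$, (1) is the full interaction model of Bailey and Druilhet (2014). For general $m$, it expresses the finite carryover assumption made for switchback experiments by Bojinov, Simchi-Levi and Zhao (2023). The case $n=1$ without period effects is an N-of-1 trial.

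The basic design question is when to switch. Each switch creates $m$ mixed windows, but long runs confound $\phi$ with slow movements of the errors. Runs of a fixed length are customary in practice. Recent studies compare or optimize designs within prescribed families [Xiong, Chin and Taylor (2024), Wen et al. (2025), Guo and Liang (2026)]. They leave open which of all possible sequences is best when carryover and correlation are both present.

We answer this question for model (1), for every $m$ and a broad class of error processes. Let $I(d)$ be the reciprocal of the variance of the best linear unbiased estimator of $\phi$ under design $d$, with $I(d)=0$ if $\phi$ is not estimable. We construct a concave function $e(L)$ and show that

$$
I(d)\le np\,y^*\quad\text{for all }d\in\Omega_{p,n},\qquad y^*=\sup_{L\ge m+1}e(L)/L .
$$

If the supremum is attained at $L$, a design with run lengths $\lfloor L\rfloor$ and $\lceil L\rceil$ reaches at least the fraction $1-5(L+1)/p$ of this bound. Otherwise the bound is reached asymptotically by letting the runs grow. In the presence of period effects, these designs use pairs of subjects with opposite sequences.

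Our starting point is the method of Kushner (1997), as used by Zheng (2013) for the proportional model. The information of a symmetric design is a minimum of quadratics, and the minimizer is then tested against every sequence. Symmetry under relabelling still leaves $2^{p-1}$ sequences, so we also symmetrize by reflecting each run about its ends.

Section 2 sets up the notation and the basic information bound. Section 3 solves the design problem. Section 4 works out particular error processes.

## 2. Some notation and Kushner's bound

Put $M=m+1$. We let period $j$ occupy the time interval $(j-1,j)$, so that its window covers $(j-M,j)$. We label observation $j$ by the midpoint $u=j-M/2$. Sequences are thus indexed by $\mathbb T=\mathbb Z+M/2$, and their differences by $\mathbb T'=\mathbb T+1/2$. Points of either lattice are called *sites*.

Define $\nabla z(v)=z(v+\frac12)-z(v-\frac12)$ and $A=-\nabla^2$. For a function $F$, the operator $F(A)$ multiplies the Fourier component of frequency $\omega$ by $F(2-2\cos\omega)$. We apply it to finitely supported sequences and to periodic sequences of mean zero. The usual inner product is $\langle\cdot,\cdot\rangle$. A sequence is *$\ell$-antiperiodic* if $z(u+\ell)=-z(u)$. For two such sequences, $\langle\cdot,\cdot\rangle_\ell$ denotes the inner product over any $\ell$ consecutive sites.

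The errors have mean zero and are uncorrelated between subjects. Within a subject we assume that

$$
\operatorname{Var}\langle w,\varepsilon_i\rangle=\langle w,f(A)w\rangle\quad\text{whenever the weights } w \text{ sum to zero},\tag{2}
$$

where $f\not\equiv0$ is known and has the form

$$
f(\lambda)=\sigma^2+\int_{[0,\infty)}\frac{\nu(dr)}{\lambda+r},\qquad \nu\ge0,\quad\int\frac{\nu(dr)}{1+r}<\infty .\tag{3}
$$

An atom at $r=(1-\rho)^2/\rho$ is an AR(1) component with correlation $\rho\in(0,1)$, and an atom at $0$ is a random walk. Hence (3) covers every completely monotone autocovariance $\int_{[0,1]}\rho^{|h|}\mu(d\rho)$. It also covers fractionally integrated noise, $f(\lambda)=\lambda^{-\alpha}$ with $0<\alpha\le1$.

A function of the form (3) is called a Stieltjes function. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function [Schilling, Song and Vondraček (2012), Theorems 6.2 and 7.3]. That is,

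$$
g(\lambda):=\frac1{f(\lambda)}=b\lambda+\int_{[0,\infty)}\frac{\lambda}{\lambda+r}\,\eta(dr),\qquad b\ge0,\quad\eta\ge0,\quad\int\frac{\eta(dr)}{1+r}<\infty .\tag{4}
$$

We write $a=\eta(\{0\})=g(0+)$. By (3), the function $\lambda f(\lambda)$ also has the form (4).

Let $J$ be an open interval of integer length with ends in $\frac12\mathbb Z$, and fix one of the two lattices. A sequence that is odd about both ends of $J$ is determined by its values in $J$, and $A$ preserves this class of sequences. So $A$ induces a matrix $A_J$, and $F(A)$ induces $F(A_J)$.

Summation by parts shows that $\langle z,A_Jz\rangle$ is the minimum of $\int_JV'^2$ over functions $V\in H^1_0(J)$ that equal $z$ at the sites. The minimum is attained by linear interpolation. An end lying half a step from its nearest site $u$ contributes $2z(u)^2$ to both expressions. In particular, $A_J$ is positive definite. Completing the square gives

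$$
\langle z,A_J(r+A_J)^{-1}z\rangle=\min_{V\in H^1_0(J)}\Big\{\sum_{u\in J}\big(z(u)-V(u)\big)^2+\frac1r\int_JV'^2\Big\},\qquad r>0,\tag{5}
$$

$$
\langle x,(r+A_J)^{-1}x\rangle=\max_{V\in H^1_0(J)}\Big\{\sum_{v\in J}\big(2x(v)V(v)-rV(v)^2\big)-\int_JV'^2\Big\},\qquad r\ge0,\tag{6}
$$

where the sums run over sites. Formula (5) and the formula for $\langle z,A_Jz\rangle$ also hold for finitely supported $z$, with $J=\mathbb R$ and $A_J=A$.

For $r>0$, define $\kappa>0$ by $r=2\cosh\kappa-2$. Then $(r+A)^{-1}$ is convolution with

$$
G_r(h)=\frac{e^{-\kappa|h|}}{2\sinh\kappa},\qquad\text{and}\qquad\sum_{h\in\mathbb Z} rG_r(h)=1.\tag{7}
$$

The next proposition is the form that Kushner's (1997) quadratic bound takes here.

**Proposition 1.** *Let $\zeta$ be a real function of windows with $\zeta(1,\dots,1)=1$ and $\zeta(-1,\dots,-1)=-1$. For each subject $i$, let $Z_i$ be a finitely supported sequence on $\mathbb T$ whose value at each observation is $\zeta$ of the corresponding window. Then $I(d)\le\sum_i\langle Z_i,g(A)Z_i\rangle$.*

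*Proof.* Let $\hat\phi=\sum_i\langle w_i,Y_i\rangle$ be unbiased. Each $w_i$ sums to zero because of $\beta_i$. Taking $\xi=\zeta$ gives $\sum_i\langle w_i,Z_i\rangle=1$. Since $fg=1$, the Cauchy–Schwarz inequality in the frequency domain yields

$$
1\le\sum_i\langle w_i,f(A)w_i\rangle\cdot\sum_i\langle Z_i,g(A)Z_i\rangle .
$$

The first factor is $\operatorname{Var}\hat\phi$. ∎

## 3. The model with unrestricted carryover

### 3.1. Problem formulation and literature review

We wish to maximize $I(d)$ over $\Omega_{p,n}$. Kiefer and Wynn (1984) studied long treatment sequences with autoregressive errors and no carryover. Matthews (1987) and Kunert (1991) treated two treatments with AR(1) errors and additive first-order carryover. For the same kind of carryover, Kushner (1997) allowed any covariance matrix. His solution for direct effects involves a maximization over all sequences of the given length. Bailey and Druilhet (2014) considered total effects under (1) with $m=1$, uncorrelated errors and any number of treatments. They computed the optimal sequences for small $p$.

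In the switchback literature, Xiong, Chin and Taylor (2024) posed the choice of switching times under carryover and correlation, and evaluated three heuristic families. Wen et al. (2025) compared fixed run lengths in a Markov decision model. Guo and Liang (2026) optimized within the random-switch and cycle-switch families, for additive carryover and independent errors. Bojinov, Simchi-Levi and Zhao (2023) and Hu (2026) use a different criterion, the randomization variance under worst-case outcomes. Strict periodicity is a weakness under that criterion, and our results do not address it.

A *profile* is an odd function $P$ on $\mathbb T$ with $P(u)=1$ for $u\ge M/2$. It has $\lfloor m/2\rfloor$ free values. Its increment $x=\nabla P$ is even and vanishes outside $|v|<M/2$.

For an integer $\ell\ge1$, let $z_\ell$ be the $\ell$-antiperiodic sequence that equals $P$ on $[-\ell/2,\ell/2]$. It is odd about $0$ and $\ell$, and $z_\ell(u)=P(\min\{u,\ell-u\})$ on $[0,\ell]$. Define

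$$
w_\ell=g(A)z_\ell,\qquad q_\ell(P)=\langle z_\ell,w_\ell\rangle_\ell .\tag{8}
$$

For real $L\ge M$, write $L=\ell+\theta$ with $\ell=\lfloor L\rfloor$, and put

$$
q_L=(1-\theta)q_\ell+\theta q_{\ell+1},\qquad e(L)=\min_Pq_L(P),\qquad y^*=\sup_{L\ge M}\frac{e(L)}L .\tag{9}
$$

The function $q_L$ is a strictly convex quadratic in the free values of $P$. Its minimizer $P_L$ is therefore unique and continuous in $L$. For an integer $k\ge M$ and $0<u<M/2$, we have $\partial q_k/\partial P(u)=4w_k(u)$. So $P_L$ is the solution of the linear equations

$$
(1-\theta)w_\ell(u)+\theta w_{\ell+1}(u)=0,\qquad |u|<M/2 .\tag{10}
$$

### 3.2. Preliminary results

**Lemma 1.** *Let $F$ have the form (4). Let $J_1,\dots,J_K$ be disjoint intervals as in Section 2, and let $Z$ vanish at all sites outside them. Then*

$$
\langle Z,F(A)Z\rangle\le\sum_k\big\langle Z|_{J_k},\,F(A_{J_k})\,Z|_{J_k}\big\rangle .
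$$

*Proof.* For $F(\lambda)=\lambda/(\lambda+r)$ with $r>0$, join the minimizers in (5) for the separate intervals and extend by zero. This gives an admissible $V$ for the whole line. For $F(\lambda)=\lambda$, join the linear interpolants in the same way. For $F=1$ there is equality. The general case follows by integration. ∎

A *run* is a maximal block of consecutive periods in which a subject receives the same treatment.

**Proposition 2.** *If $d$ has $N_\ell$ runs of length $\ell$, counted over all subjects, then for every profile $P$,*

$$
I(d)\le\sum_{\ell\ge1}N_\ell\,q_\ell(P).\tag{11}
$$

*Proof.* Regard a subject's sequence as a step function $s$ on $\mathbb R$ that vanishes outside $(0,p)$. For $u\in\mathbb T$, let $\delta(u)$ be the distance from $u$ to the nearest jump of $s$. Put $Z(u)=s(u)P(\delta(u))$, with $Z(u)=0$ at a jump.

If $\delta(u)<M/2$, the nearest jump lies inside the window centred at $u$. Otherwise $Z(u)=s(u)$. Hence $Z(u)$ is a fixed function of the window, the same for all subjects and periods, and it equals $\pm1$ on the pure windows.

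On a run of length $\ell$, $Z$ is a translate of $\pm z_\ell$. Apply Proposition 1, and then Lemma 1 with the runs as the intervals. ∎

**Remark 1.** Lemma 1 is Dirichlet bracketing, and here it amounts to a chessboard estimate. Reflection arguments of this kind were used to prove the periodicity of one-dimensional ground states by Müller (1993) and by Giuliani, Lebowitz and Lieb (2006). The additional difficulty in (1) is that different runs share the effects of mixed windows. A single profile must therefore serve all run lengths. This includes runs too short to contain a pure window, since they may help to estimate the shared effects.

We next express $q_\ell$ through $x=\nabla P$. Let $J_\ell=(-\ell/2,\ell/2)$, with sites in $\mathbb T'$. The sequence $\nabla z_\ell$ equals $x$ on $J_\ell$ and is odd about both its ends. By (4),

$$
q_\ell(P)=b\sum_{v\in J_\ell}x(v)^2+\int R_\ell(r)\,\eta(dr),\qquad R_\ell(r)=\big\langle x|_{J_\ell},(r+A_{J_\ell})^{-1}x|_{J_\ell}\big\rangle .\tag{12}
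$$

**Lemma 2.** *For every profile $P$, the function $L\mapsto q_L(P)$ is concave on $[M,\infty)$. Consequently $e$ is concave and $e(L)/L$ is unimodal. Moreover, $e(L)/L\to a$ as $L\to\infty$.*

*Proof.* For $\ell\ge M$ we have $\nabla z_\ell=\sum_{i\in\mathbb Z}(-1)^ix(\cdot-i\ell)$. Let $r>0$ and $X_r=\sum_vx(v)\cosh\kappa v$. Using (7) and summing a geometric series, we obtain

$$
(r+A)^{-1}\nabla z_\ell\,(v)=(G_r*x)(v)-\frac{X_r\cosh\kappa v}{(1+e^{\kappa\ell})\sinh\kappa},\qquad|v|<M/2 .\tag{13}
$$

Therefore

$$
R_\ell(r)=\langle x,G_r*x\rangle-\frac{X_r^2}{(1+e^{\kappa\ell})\sinh\kappa}.\tag{14}
$$

This is concave in $\ell$, because $1/(1+e^t)$ is strictly convex for $t>0$. Also,

$$
R_\ell(0)=\langle z_\ell,z_\ell\rangle_\ell=\ell-m+2\sum_{0<u<M/2}P(u)^2
$$

is affine in $\ell$, and the first term of (12) is constant. Thus $q_L(P)$ is concave, and so is its minimum $e(L)$. Each set $\{L:e(L)\ge yL\}$ is then an interval, which is the stated unimodality.

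Finally, $e(L)\ge a(L-m)$. For fixed $P$ and $r>0$, the ratio $R_\ell(r)/\ell$ tends to $0$ by (14), and it is at most $4\max P^2/(4+r)$. Dominated convergence gives $q_\ell(P)/\ell\to a$. ∎

### 3.3. Short runs

To rule out runs of length at most $m$, we first find the shape of $P_L$. Call an odd function on $\mathbb T$ *steepening* if its increment is nonnegative and nondecreasing in $|v|$ on $|v|<M/2$. These functions form a convex cone that is closed under pointwise limits.

**Lemma 3.** *For every $L\ge M$, the profile $P_L$ is steepening.*

*Proof.* Write $P=P_L$ and $\bar w=(1-\theta)w_\ell+\theta w_{\ell+1}$. Throughout, $k\in\{\ell,\ell+1\}$.

*Step 1: $|P|\le1$.* Truncating $z$ and $V$ to $[-1,1]$ increases neither term of (5). Nor does it increase $\langle z,z\rangle$ or $\langle z,A_Jz\rangle$. Taking $J=(0,k)$, we see that truncating $P$ does not increase $q_L$. The claim follows from uniqueness of the minimizer.

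*Step 2: $w_k(u)\ge0$ for $M/2\le u\le k-M/2$.* At these sites $z_k$ takes its maximum value $1$. Hence $z_k$, $Az_k$ and $A(r+A)^{-1}z_k=z_k-rG_r*z_k$ are all nonnegative there. Now use (4).

*Step 3: $w_\ell(u)\ge0$ for $0<u<M/2$.* Put $D(u)=\cosh\kappa(u+\frac12)-\cosh\kappa(u-\frac12)$, which is positive for $u>0$. Summation by parts and Step 1 give

$$
X_r=2\cosh\frac{\kappa m}2-2\sum_{0<u<M/2}P(u)D(u)\ge2 .\tag{15}
$$

We have $A(r+A)^{-1}z_k=-\nabla(r+A)^{-1}\nabla z_k$. By (13), its value at a site $0<u<M/2$ is a term free of $k$ plus

$$
\frac{X_rD(u)}{(1+e^{\kappa k})\sinh\kappa},
$$

which decreases with $k$. The values $z_k(u)$ and $Az_k(u)$ do not depend on $k$. So $w_\ell(u)\ge w_{\ell+1}(u)$, and (10) gives $w_\ell(u)\ge\bar w(u)=0$.

*Step 4: $C_r:=\sum_{u>0}\bar w(u)e^{-\kappa u}\ge0$ for all $r>0$.* The sequence $w_k$ is odd, $k$-antiperiodic and symmetric about $k/2$. By Step 2,

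$$
\sum_{u>0}w_k(u)e^{-\kappa u}=\frac{\sum_{0<u<k}w_k(u)e^{-\kappa u}}{1+e^{-\kappa k}}\ge\sum_{0<u<M/2}w_k(u)h_k(u),
$$

where

$$
h_k(u)=\frac{e^{-\kappa u}+e^{-\kappa k}e^{\kappa u}}{1+e^{-\kappa k}} .
$$

This is a weighted mean of $e^{-\kappa u}$ and $e^{\kappa u}$, and the weight on the larger number decreases with $k$. Hence $h_\ell\ge h_{\ell+1}$. By (10) and Step 3,

$$
C_r\ge(1-\theta)\sum_{0<u<M/2}w_\ell(u)\{h_\ell(u)-h_{\ell+1}(u)\}\ge0 .
$$

*Step 5: conclusion.* The sequence $\bar w$ is odd and periodic, and it vanishes on $|u|<M/2$. Put $\psi_r=(r+A)^{-1}\bar w$. For $r>0$, (7) gives

$$
\psi_r(u)=C_r\,\frac{\sinh\kappa u}{\sinh\kappa},\qquad|u|\le M/2 .
$$

So $\psi_r$ is steepening, and so is $\psi_0=\lim_{r\downarrow0}\psi_r$. The sequence $\bar w$ is itself steepening, since $\bar w(M/2)\ge0$ by Step 2. Averaging the identities $z_k=f(A)w_k$ and using (3), we get

$$
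P=\sigma^2\bar w+\int\psi_r\,\nu(dr)\quad\text{on }|u|\le M/2 .
$$

Therefore $P$ is steepening. ∎

**Lemma 4.** *If $P$ is a steepening profile and $1\le\ell\le m$, then*

$$
\frac{q_\ell(P)}\ell\le\frac{q_{\ell+2}(P)}{\ell+2}.
$$

*The inequality is strict if $\eta\ne0$ and $q_\ell(P)>0$.*

*Proof.* We may suppose that $x$ is nonzero at some site of $J_\ell$, since otherwise $q_\ell(P)=0$. The interval $J_\ell$ contains at most $\ell$ sites, and $J_{\ell+2}$ contains two more. As $\ell+2\le M+1$ and $(M+1)/2\in\mathbb T'$, all these sites satisfy $|v|<M/2$. So $x$ is nonnegative and nondecreasing in $|v|$ on them. The first term of (12) therefore grows by a factor of at least $1+2/\ell$.

Fix $r\ge0$, and let $V$ attain the maximum in (6) for $J_\ell$. By uniqueness $V$ is even. It is also nonnegative, since $|V|$ does at least as well. Choose a site $v_0\ge0$ maximizing $c(v)=2x(v)V(v)-rV(v)^2$. Since

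$$
\sum_{v\in J_\ell}c(v)=R_\ell(r)+\int V'^2>R_\ell(r)>0,
$$

we have $c(v_0)>R_\ell(r)/\ell$. Define an even function on $J_{\ell+2}$ by

$$
\tilde V(v)=\begin{cases}V(v),&|v|\le v_0,\\ V(v_0),&v_0\le|v|\le v_0+1,\\ V(|v|-1),&|v|\ge v_0+1 .\end{cases}
$$

Then $\int\tilde V'^2=\int V'^2$. Each old site value stays in place or moves one step outwards, and two extra copies of $V(v_0)$ appear at $\pm(v_0+1)$. Moving outwards does not decrease $x$. Using $\tilde V$ in (6) therefore gives

$$
R_{\ell+2}(r)\ge R_\ell(r)+2c(v_0)>(1+2/\ell)R_\ell(r).
$$

Integrate with respect to $\eta$. ∎

### 3.4. Optimality

**Proposition 3.** *Let $N\ge M+1$ be an integer, and let $L$ maximize $e(L)/L$ over $[M,N]$. Then $q_k(P_L)\le k\,e(L)/L$ for all integers $1\le k\le N$.*

*Proof.* Put $y=e(L)/L$, and first take $M\le k\le N$. For $0<t<1$, let $P^t$ minimize $(1-t)q_L+tq_k$. By Lemma 2,

$$
(1-t)q_L(P^t)+tq_k(P^t)\le e\big((1-t)L+tk\big)\le y\{(1-t)L+tk\}.
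$$

Since $q_L(P^t)\ge yL$, it follows that $q_k(P^t)\le yk$. As $t\downarrow0$ we have $P^t\to P_L$, so $q_k(P_L)\le yk$.

For $k<M$, Lemmas 3 and 4 bound $q_k(P_L)/k$ by the same ratio at $M$ or at $M+1$, according to parity. ∎

**Theorem 1.** *Under (1)–(3), for all $m\ge0$ and all $n$ and $p$, every design $d\in\Omega_{p,n}$ satisfies $I(d)\le np\,y^*$.*

*Proof.* Take $N=\max\{p,M+1\}$ in Proposition 3, and use its profile $P_L$ in (11). No run is longer than $p$, and $\sum_\ell\ell N_\ell=np$. ∎

We now construct designs that approach the bound. Let $L=\ell+\theta\ge M$ and $p>5(\ell+1)$. Put

$$
T=\frac{p-5(\ell+1)}{2L},\qquad k_1=\lceil(1-\theta)T\rceil,\qquad k_2=\lceil\theta T\rceil .
$$

Let $s$ alternate between the treatments in $2k_1$ runs of length $\ell$, followed by $2k_2$ runs of length $\ell+1$ and a final run filling the remaining periods. The final run is longer than $\ell+1$.

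The design $d(L)$ gives $s$ to half of the subjects and $-s$ to the other half, so $n$ is taken to be even. If the model has no period effects, all subjects may receive $s$ and any $n\ge1$ is allowed. The proof of Theorem 1 applies in that case too.

**Theorem 2.** *For every $L\ge M$ and $p>5(\lfloor L\rfloor+1)$,*

$$
I(d(L))\ge n\{p-5(\lfloor L\rfloor+1)\}\,\frac{e(L)}L .
$$

*Proof.* Let $P$ minimize $k_1q_\ell+k_2q_{\ell+1}$, and put $Q=2k_1q_\ell(P)+2k_2q_{\ell+1}(P)$. Then $Q\ge2Te(L)$, so it suffices to show that $I(d(L))\ge nQ$. As in (10),

$$
k_1w_\ell(u)+k_2w_{\ell+1}(u)=0,\qquad|u|<M/2 .\tag{16}
$$

For $k\in\{\ell,\ell+1\}$, let $S_k=-\nabla A^{-1}w_k$, so that $\nabla S_k=w_k$. This sequence is even and $k$-antiperiodic, and hence odd about the ends of $J_k$. Summation by parts gives

$$
\langle S_k,Af(A)S_k\rangle_k=q_k(P)=-\langle S_k,\nabla z_k\rangle_k .\tag{17}
$$

For $1\le i\le2(k_1+k_2)$, let the $i$th run of $s$ have length $\ell_i$ and end at time $c_i$, and let $\tau_i$ be the treatment that follows it. The run lengths are nondecreasing, so the intervals $c_i+J_{\ell_i}$ are disjoint. Define $S(v)=\tau_iS_{\ell_i}(v-c_i)$ on these intervals and $S=0$ elsewhere.

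Put $w=\nabla S$. These weights sum to zero. They are supported in $[M/2,\,p-M/2]$, where every site is an observation. Lemma 1 with $F(\lambda)=\lambda f(\lambda)$, together with (17), gives

$$
\langle w,f(A)w\rangle=\langle S,Af(A)S\rangle\le Q .
$$

A mixed window in the support of $w$ is centred at some $c_i+u$ with $|u|<M/2$. It is determined by $(\tau_i,u)$ and receives the weight $\tau_iw_{\ell_i}(u)$. Each value of $\tau_i$ occurs $k_1$ times with $\ell_i=\ell$ and $k_2$ times with $\ell_i=\ell+1$. By (16), the total weight on each mixed window is zero. The total weights on the two pure windows are therefore opposite.

The sequence $Z$ from the proof of Proposition 2 equals $\tau_iP(\cdot-c_i)$ on the closure of $c_i+J_{\ell_i}$. So (17) gives $\langle w,Z\rangle=-\langle S,\nabla Z\rangle=Q$, and the two pure totals are $\pm Q/2$.

Use the weights $w/(nQ)$ for subjects on $s$ and $-w/(nQ)$ for subjects on $-s$. The period effects cancel. The resulting estimator is unbiased for $\phi$, and its variance is at most $1/(nQ)$. ∎

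**Corollary 1.** *If $e(L)/L=y^*$, the efficiency of $d(L)$ in $\Omega_{p,n}$ is at least $1-5(L+1)/p$. Such an $L$ exists whenever $y^*>a$, and in particular whenever $f(0+)=\infty$. If no such $L$ exists, then $y^*=a$, and the efficiency of $d(L_p)$ tends to one whenever $L_p\to\infty$ and $L_p/p\to0$.*

*Proof.* Combine Theorems 1 and 2 with the limit in Lemma 2. ∎

**Remark 2.** Suppose that the errors are Gaussian and stationary, with (2) holding for all weights. Then Theorem 1 extends to response-adaptive assignment and nonlinear unbiased estimators. The assignment rule contributes no parameter to the likelihood. The Fisher information in the direction $\zeta$ used in the proof is therefore $E\sum_iZ_i'\Sigma^{-1}Z_i$, where $\Sigma$ is the error covariance matrix and $Z_i$ is restricted to the observations. For every realized design,

$$
Z_i'\Sigma^{-1}Z_i=\max_w\frac{\langle w,Z_i\rangle^2}{\langle w,f(A)w\rangle}\le\langle Z_i,g(A)Z_i\rangle ,
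$$

with $w$ supported on the observations. The information is thus at most $npy^*$, and the Cramér–Rao inequality applies.

**Remark 3.** For $m=1$, the test sequence $Z$ equals $(s_{j-1}+s_j)/2$ in every period but the first. Changing that one value alters $\langle Z,g(A)Z\rangle$ by a bounded amount. The same designs are therefore asymptotically optimal for the total effect under the traditional additive model. With two treatments and a nonzero direct effect, the proportional model of Zheng (2013) is a reparametrization of the additive model, so it is covered as well.

### 3.5. Equivalence theorem and two variants

The first part of the next result is the analogue of Zheng's (2013) equivalence theorem for E-optimality, with run lengths in place of sequences. The second part shows that near-periodicity is necessary. Its condition $\eta((0,\infty))>0$ excludes only white noise, a single AR(1) process and a pure random walk.

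**Theorem 3.** *A number $L\ge M$ satisfies $e(L)/L=y^*$ if and only if*

$$
\max_{k\ge1}\frac{q_k(P_L)/k}{q_L(P_L)/L}=1 .\tag{18}
$$

*Suppose that (18) holds and $\eta((0,\infty))>0$. Then there are an integer $k_0\ge M$ and a constant $c>0$, not depending on $n$ or $p$, such that every design satisfies*

$$
I(d)\le np\,y^*-c\sum_{k\notin\{k_0,\,k_0+1\}}kN_k .
$$

*Thus an asymptotically optimal design places all but a vanishing fraction of its observations in runs of length $k_0$ or $k_0+1$.*

*Proof.* If (18) holds, then $e(L')\le q_{L'}(P_L)\le L'e(L)/L$ for every $L'\ge M$.

Conversely, suppose that $e(L)/L=y^*$. Proposition 3 applies for all large $N$, so $\Delta_k=y^*k-q_k(P_L)\ge0$ for every $k$. Since $(1-\theta)\Delta_\ell+\theta\Delta_{\ell+1}=0$, we have $\Delta_\ell=0$. This proves (18).

Now let $\eta((0,\infty))>0$. By (14) and (15), $\Delta_k$ is strictly convex on $k\ge M$. Its zeros there form one integer or two consecutive integers, and beyond them it grows at least linearly. For $k<M$, either $q_k(P_L)=0$ or the strict form of Lemma 4 applies, so $\Delta_k>0$. Hence $\Delta_k\ge ck$ outside a pair $\{k_0,k_0+1\}$. Apply (11). ∎

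The end effect disappears in the *circular model*. There, periods are counted modulo $p$, windows wrap around, and $A$ in (2) is the corresponding operator on the cycle.

**Corollary 2.** *In the circular model, $I(d)\le np\,y^*$ for all $d$. Let $e(L)/L=y^*$. Equality holds if the subjects come in opposite pairs, each subject has all its runs of length $\lfloor L\rfloor$ or all of length $\lceil L\rceil$, and the mean length of all runs is $L$.*

*Proof.* Lemma 1 and Propositions 1 and 2 hold on the cycle with the same proofs. A subject that never switches can be omitted, since it has $\langle w_i,Z_i\rangle=0$. This gives the bound.

For the stated design, take $P=P_L$ and the weights $g(A)Z_i$. By (10), they cancel on every mixed window. The resulting statistic has mean $npy^*\phi$ and variance $npy^*$. ∎

Analysts often discard the observations made just after a switch; see, for example, Hu and Wager (2022). One run length is then enough.

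**Corollary 3.** *If only observations with pure windows may be used, Theorem 1 holds with the supremum in (9) restricted to integers, and Theorem 2 holds for integer $L$.*

*Proof.* The test sequence is now unconstrained at mixed windows. Use $P_\ell$ on each run of length $\ell\ge M$, and zero on shorter runs. For integer $L$, the weights in the proof of Theorem 2 vanish at mixed windows by (16). ∎

## 4. Examples

*Case of AR(1) errors.* Let the errors have variance one and correlation $\rho=e^{-\kappa}\in(0,1)$. Then $g(\lambda)=a+b\lambda$, with $a=(1-\rho)/(1+\rho)$ and $b=1/(2\sinh\kappa)$. For every $L$, the solution of (10) is

$$
P(u)=\frac{\sinh\kappa u}{\sinh(\kappa M/2)},\qquad |u|\le M/2 .
$$

It follows that $e(M)=w_M(M/2)=\coth(\kappa M/2)$ and $e(L)=e(M)+a(L-M)$. Hence

$$
y^*=\max\left\{\frac{1-\rho}{1+\rho},\ \frac{1+\rho^{m+1}}{(m+1)(1-\rho^{m+1})}\right\}.
$$

For $m\ge1$, the two terms agree at a unique $\rho_m\in(0,1)$. If $\rho>\rho_m$, one should switch every $m+1$ periods. If $\rho<\rho_m$, the runs should grow with the length of the experiment. The first thresholds are $\rho_1=2-\sqrt3\approx0.268$, $\rho_2\approx0.435$ and $\rho_3\approx0.542$.

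*Case of a random walk observed with noise.* Let $f(\lambda)=1+r/\lambda$ with $r=2\cosh\kappa-2$, so that $g(\lambda)=\lambda/(\lambda+r)$. To find $e(\ell)$, minimize (5) on $(0,\ell)$ over both $V$ and the free values of $P$.

The minimizer $V$ is linear on $(0,M/2)$, and $1-V$ is proportional to $\cosh\kappa(u-\ell/2)$ at the pure sites. With $t=V(M/2)$, the cost is

$$
\frac{4t^2}{rM}+\frac{(1-t)^2\sinh\{\kappa(\ell-m)/2\}}{\sinh(\kappa/2)\cosh\{\kappa(\ell-m-1)/2\}} .
$$

Minimizing over $t$ gives

$$
\frac1{e(\ell)}=\frac{\sinh\kappa}2\coth\frac{\kappa(\ell-m)}2+\frac{mr}4,\qquad P_\ell(u)=\frac{r\,e(\ell)\,u}2\quad(|u|<M/2).
$$

Table 1 lists some values for $r=1/2$, that is, $\kappa=\log2$.

**Table 1.** Values of $e(\ell)/\ell$ for $f(\lambda)=1+1/(2\lambda)$

| $m$ | $\ell=m+1$ | $\ell=m+2$ | $\ell=m+3$ | $\ell=m+4$ |
|---|---|---|---|---|
| 1 | 0.4000 | 0.4444 | 0.4118 | 0.3636 |
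| 2 | 0.2424 | 0.2857 | 0.2732 | 0.2469 |
| 3 | 0.1667 | 0.2000 | 0.1944 | 0.1786 |
| 11 | 0.0333 | 0.0385 | 0.0385 | 0.0370 |

For $m=1$ the profile has no free value, so $e$ is linear between integers. Runs of length three are optimal, and $y^*=4/9$. By (11), tossing a fair coin in each period yields asymptotically at most $\frac12\sum_{\ell\ge2}2^{-\ell}e(\ell)<0.294$ per observation. Its efficiency is below $2/3$.

For $m=11$ we have exactly $e(13)/13=e(14)/14=1/26$, and by concavity no other integer does better. Since $P_{13}\ne P_{14}$, we get $e(L)>L/26$ for $13<L<14$. So two run lengths can be strictly better than any single one.

*Case of errors outside the class (3).* Some condition on the errors is needed. Take $m=0$ and stationary AR(3) errors whose reciprocal spectrum is $7-2\cos\omega-2\cos2\omega+2\cos3\omega$. A long balanced sequence has information $7-2c_1-2c_2+2c_3+o(1)$ per observation, where $c_h$ is the average of $s_js_{j+h}$.

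Runs of a common length give $9$ if that length is two, and $5$ otherwise. So the designs $d(L)$ give at most $9$. Repeating $(1,1,-1)$ in the first half of the experiment and $(-1,-1,1)$ in the second gives $31/3$.

Our results do not cover three or more treatments, or the smaller model in which carryover of order $m\ge2$ is assumed to be additive.
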